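# How long Technical Analysis survives Market Efficiency: exact solution of the gauge model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilinskaia and Ilinski conjectured that technical analysis (TA) and the Efficient Market Hypothesis (EMH) describe one market on different time scales. Their evidence was a saddle-point treatment of a gauge model, later found to contain an error. We solve the normalised model exactly and prove the conjecture for any number of traders and any set of investment horizons. One explicit indicator per type of trader extracts all the predictive content of past prices, and trading on it is profitable. Over a horizon $T$ no forecast explains more than a fraction $\tau/T$ of the variance of the return. For $M$ equal traders the crossover time $\tau$ is of order $1$, of order $M^{1/3}$, or exponential in $M$, according as a coupling $g$ is below, at or above 1. The model has neither oscillating correlations nor fat tails. A variant with Lévy noise keeps the indicator and the efficiency bound, and has stable returns at short times.

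## 1 Introduction

Chartists study the past of a price to guess its future, while the theory of efficient markets says that the study is wasted. Ilinskaia and Ilinski [1] proposed that the first view holds for short times and the second for long ones. Their test case was the single stock model of the Gauge Theory of Arbitrage (GTA) [2]. For short times they derived classical equations and read trading rules from their damped oscillations. For long times they relied on a fitted distribution of returns [3].

Sokolov, Kieu and Melatos [4] traced the damping to a missing coefficient. The corrected solutions do not decay, and for generic initial data the price runs exponentially to zero or infinity. They concluded that the model had not been shown to justify technical trading. Later work [5] computes return distributions numerically for modified actions. To our knowledge neither half of the conjecture has been proved in the model, and the time separating them has not been found.

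Moving averages have also been optimised, or shown to be optimal, in markets with a hidden drift [6, 7, 8]. There the drift and its memory are inputs. In the gauge model the traders produce them, and the memory can be exponentially longer than any trader's horizon.

We prove both halves by doing the sum over histories in two orders. Averaging over prices first turns the traders into a mean-field ferromagnet in a transverse field, which controls long times. Fixing the price path first makes the traders independent, which gives the optimal indicator.

Several tools are borrowed. For equal traders the ferromagnet is the Lipkin–Meshkov–Glick model. The asymptotics of its gap [9, 10], its mapping to a particle in a potential [11] and its ground-state Markov chain [12] are known. Mean-field bounds for such spin systems are also familiar; see [13]. We derive the spin estimates we need but claim no novelty for them. The indicator equation is Wonham's two-state filter [14], and the idea that a filter survives a ground-state transformation goes back to Beneš [15]. The new results are the solution of the market model and its consequences for prediction.

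Section 2 makes TA and EMH quantitative. Section 3 gives the model and the theorems, and Section 4 sums up. The proofs are in the Appendix.

## 2 Technical Analysis vs Market Efficiency

### 2.1 Technical Analysis

Let $X=\ln S$ be the log price, with stationary increments. Write $R_T=X_T-X_0$ and $V(T)=\operatorname{Var}R_T$. A technician knows the history $\mathcal F_t$ of price changes up to time $t$. The best technical forecast explains the fraction

$$r^2_{\rm TA}(T)=\operatorname{Var}E[R_T\mid\mathcal F_0]\,/\,V(T)$$

of the variance. We also measure TA in money. Consider a small investor with no trading costs and zero interest. Let $G$ be the largest expected growth rate of log wealth attainable from $\mathcal F_t$, minus the largest attainable with a constant fraction in shares.

Our indicator, with parameters $\beta,\Delta>0$, is defined by

$$d\xi=\beta\,dX-\frac2\Delta\sinh\xi\;dt. \tag{1}$$

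For each price path this equation has exactly one solution defined for all times, and any starting value is forgotten exponentially fast (Appendix A.2). Replacing $\sinh\xi$ by $\xi$ gives $\beta(X-\bar X)$, where

$$\bar X_t=\frac2\Delta\int_0^\infty e^{-2r/\Delta}X_{t-r}\,dr$$

is an exponential moving average. So the sign of $\xi$ is a nonlinear version of the moving-average crossing signal.

### 2.2 Efficient Market Hypothesis

An insider knows the larger history $\mathcal G_t$, which includes all past positions of all traders. Define $r^2_{\rm in}(T)$ as above with $\mathcal G_0$ in place of $\mathcal F_0$. It bounds the performance of every indicator, including the volume indices used in [1]. We call the market efficient at horizon $T$ when $r^2_{\rm in}(T)$ is small.

The usual empirical test is the serial correlation of successive returns,

$$\rho(T)=\operatorname{Corr}(X_T-X_0,\;X_0-X_{-T})=\frac{V(2T)}{2V(T)}-1. \tag{2}$$

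In general a small $\rho$ does not imply efficiency. In the gauge model it does.

## 3 GTA model

There are $M$ traders. Trader $i$ holds shares ($s_i=1$) or cash ($s_i=-1$), and has horizon $\Delta_i=1/h_i$ and sensitivity $\beta_i>0$. The free log price is a Brownian motion with volatility $\sigma$. A sale has weight $h_iS^{\beta_i}dt$ and a purchase has weight $h_iS^{-\beta_i}dt$. If $s^i$ is $s$ with the $i$-th sign reversed, these weights are generated by

$$\mathcal Lf(x,s)=\frac{\sigma^2}{2}\partial_x^2f(x,s)+\sum_ih_ie^{\beta_is_ix}f(x,s^i). \tag{3}$$

For equal traders this is the evolution represented by the functional integral in the Appendix of [1]. Unequal horizons were introduced in [3].

The model in [1] also multiplies sales and purchases by herding factors $t_1,t_2$, which depend on the number of traders in cash. We read the condition $t_1t_2=1$ as saying that a sale and the purchase undoing it carry reciprocal factors.

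The weights are not probabilities. We normalise them by a Doob transform, which multiplies the weight of a history by $e^{-\Lambda T}k(X_T,s_T)/k(X_0,s_0)$, where $k>0$ and $\mathcal Lk=\Lambda k$. This preserves the relative weights of all histories with given endpoints.

Put $F_if(s)=f(s^i)$ and

$$Q(s)=\frac12\sum_i\beta_is_i,\qquad A=\frac{\sigma^2}{2}Q^2+\sum_ih_iF_i. \tag{4}$$

Let $\Lambda$ be the top eigenvalue of the symmetric matrix $A$. Let $\phi>0$ be its eigenvector, with $\sum_s\phi(s)^2=1$, and put $H=\Lambda-A$. Define $\tau$ so that $1/\tau$ is the smallest eigenvalue of $H$ on functions odd under $s\to-s$.

**Proposition.** *Exactly one Doob transform is independent of the unit of price and has zero mean log return. It has $k=e^{xQ}\phi$. The positions then form a reversible Markov chain with rates $h_i\phi(s^i)/\phi(s)$ and stationary law $\phi^2$, and*

$$dX=\sigma^2Q(s_t)\,dt+\sigma\,dW, \tag{5}$$

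*where $W$ is a Brownian motion independent of the chain. The herding factors do not affect this process.*

The factor $e^{xQ}$ agrees with the boundary factor used by Ilinski; see Eq. (13) in the first paper of [5]. From now on the market is the stationary version of (5).

We begin with TA. Let $\xi_i$ solve (1) with parameters $\beta_i,\Delta_i$.

**Theorem 1.** *For every population of traders,*

$$P(s_t=s\mid\mathcal F_t)\;\propto\;\phi(s)\exp\Big(\tfrac12\sum_i\xi_i(t)s_i\Big). \tag{6}$$

*For every $T>0$ the best forecast $E[R_T\mid\mathcal F_0]$ is therefore a function of the current indicators. It is positive when they are all positive and negative when they are all negative.*

*With $\hat b_t=\sigma^2E[Q(s_t)\mid\mathcal F_t]$, the growth-optimal fraction in shares is $\frac12+\hat b_t/\sigma^2$, and $G=E\hat b^2/2\sigma^2>0$.*

Traders of one type share an indicator. For equal traders a single number thus summarises the whole chart, however large $M$ is, and its equation involves neither $M$ nor $\sigma$. *The model supports an exactly optimal technical rule: expect a rise when $\xi>0$ and a fall when $\xi<0$.*

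We turn to efficiency.

**Theorem 2.** *For every population the following hold.*

*(a) The covariance density of returns at lag $t>0$ is $C(t)=\sum_kc_ke^{-\gamma_kt}$, with $c_k\ge0$ and $\gamma_k\ge1/\tau$.*

*(b) For every $T>0$,*

$$0<\rho(T)^2\le r^2_{\rm TA}(T)\le r^2_{\rm in}(T)=\rho(T)\le\tau/T. \tag{7}$$

*(c) There is a bounded function $v$ such that $X_t+v(s_t)$ is a $\mathcal G_t$-martingale. As $N\to\infty$, the process $R_{Nt}/\sqrt N$ converges in law to a Brownian motion with variance rate $D=\sigma^2+2\sum_kc_k/\gamma_k$.*

*So TA has predictive power where $\rho(T)$ is appreciable, and even insiders have little where it is small.* The range of the first regime is governed by

$$g=\frac{\sigma^2}{4}\sum_i\beta_i^2\Delta_i,\qquad \Delta_*=\max_i\Delta_i.$$

**Theorem 3.** *(a) If $g<1$, then for any number of traders*

$$\rho(T)\le\frac{g\,\Delta_*}{2T\sqrt{1-g}},\qquad D\le\frac{\sigma^2}{1-g}.$$

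*(b) Fix a population with $g>1$. Replace each trader by $n$ traders with the same horizon and sensitivity $\beta_i/\sqrt n$, which leaves $g$ unchanged. There is $c>0$ such that, for all large $n$, $\rho(T)\ge c$ throughout $\Delta_*\le T\le\Delta_*e^{cn}$.*

For equal traders we can find the whole crossover. Put

$$\rho_g(u)=\frac{g\,(1-e^{-u})^2}{2\,[\,u-g(1-e^{-u})\,]},\qquad 0<g\le1.$$

**Theorem 4.** *Take $M$ equal traders and let $M\to\infty$ with $\sigma$, $\Delta$ and $g=M\sigma^2\beta^2\Delta/4$ fixed. Let $u>0$.*

*(a) If $g<1$ and $\kappa=\sqrt{1-g}$, then $\tau\to\Delta/2\kappa$ and $\rho(u\tau)\to\rho_g(u)$. Moreover,*

$$\hat b-\frac{2(1-\kappa)}{\Delta}(X-\bar X)\to0\ \text{ in mean square},\qquad G\to\frac{(1-\kappa)^2}{2\kappa\Delta}.$$

*(b) If $g=1$, then $\tau\sim\Delta(M/4)^{1/3}/\omega$, where $\omega$ is the spectral gap of $\frac12(-\partial_y^2+y^4)$. The correlation $\rho(u\tau)$ has a positive limit, which tends to 1 as $u\to0$.*

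*(c) If $g=\cosh a$ with $a>0$, then $M^{-1}\ln(\tau/\Delta)\to a-\tanh a$ and $\rho(u\tau)\to\rho_1(u)$.*

Thus $\tau$ is the true crossover time in all three regimes. Part (a) shows that the bound on $\rho$ in Theorem 3(a) is asymptotically within a factor 2 of the truth at long horizons. It also shows that *below the threshold the ordinary moving-average rule is asymptotically optimal.*

These results change the picture drawn from the classical equations. Their linearisation oscillates only for $g>1$ [4], and it does so around the balanced allocation $Q=0$. In that regime a neighbourhood of balance has exponentially small probability, by (15) below. By Theorem 2(a), the actual correlations never oscillate. The figures of [1] use $g=5$, for which $\ln(\tau/\Delta)$ grows like $1.31M$. A large market with those parameters would not become efficient on any practical time scale.

It remains to examine the distribution of returns.

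**Theorem 5.** *(a) For every population and every $T$,*

$$Ee^{zR_T}\le e^{z^2V(T)/2}\quad(z\in\mathbb R),\qquad ER_T^4\le3V(T)^2.$$

*(b) Replace the free Brownian motion by the symmetric Lévy process with jump measure proportional to $|z|^{-1-\alpha}e^{-\ell|z|}dz$, where $1<\alpha<2$ and $\ell>\max|Q|$. Let $\Upsilon(\theta)=\ln Ee^{\theta X_1}$ for this free process, and replace $\sigma^2Q^2/2$ by $\Upsilon(Q)$ in (4).*

*Then (6), the sign rule of Theorem 1 and all of Theorem 2 remain true, with $E\Upsilon''(Q)$ in place of $\sigma^2$. As $T\to0$, $T^{-1/\alpha}R_T$ converges to a symmetric $\alpha$-stable law.*

By (a), the weights (3) cannot produce fat tails with any mixture of horizons. This does not cover the interactions depending on *changes* of allocation that are used for the fits in [3, 5].

In (b) the tails are an input, namely the truncated Lévy flight of [16]; a non-Gaussian free action also appears in [5]. With $\alpha=1.4$ the short-time scaling exponent is $1/\alpha\approx0.71$, the empirical value quoted in [1]. The content of (b) is that such tails coexist with the same optimal indicator and with long-time efficiency.

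## 4 Resume

The conjecture of Ilinskaia and Ilinski is true in their model, once it is normalised, though not through damped oscillations. Short-time predictability is a trend, and the indicators (1) capture everything that prices reveal about it. Long-time efficiency holds even against insiders. One observable, $\rho(T)$, controls both, and one coupling, $g$, decides whether a large market becomes efficient within a few trading horizons or only after an exponentially long time.

All statements concern the normalisation and the reading of the herding term given in Section 3. Trading costs are not included, and no comparison with data is made.

## Appendix

We write $\langle\cdot,\cdot\rangle$ for the Euclidean product of functions of $s$, and $\|\cdot\|$ for the mean-square norm of random variables. Constants $c,C>0$ may change from line to line.

### A.1 Normalisation and positivity

A Doob transform has drift $\sigma^2\partial_x\ln k$ and jump rates $h_ie^{\beta_is_ix}k(x,s^i)/k(x,s)$. Since $Q(s)-Q(s^i)=\beta_is_i$, both are independent of $x$ exactly when $k=e^{x(Q+\theta)}\phi_\theta(s)$ for a constant $\theta$.

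The equation $\mathcal Lk=\Lambda(\theta)k$ then says that $\phi_\theta$ is the Perron vector of $\frac{\sigma^2}{2}(Q+\theta)^2+\sum_ih_iF_i$. First-order perturbation theory gives the mean drift as $\Lambda'(\theta)$. The function $\Lambda(\theta)-\sigma^2\theta^2/2$ is even, and it is convex as a maximum of affine functions. So the mean drift vanishes only at $\theta=0$, which gives (5). The rates do not involve $x$, so the chain is independent of $W$.

Along any history the herding factors telescope to a ratio of one function of the allocation at the two endpoints. That function is absorbed into $k$. This proves the Proposition.

The price factors of all trades multiply to $\exp(-\int X\,dQ)$. Integrating by parts, the stationary market on $[t_0,t_1]$ has density

$$\text{const}\cdot\phi(s_{t_0})\,\phi(s_{t_1})\exp\int_{t_0}^{t_1}Q\,dX \tag{8}$$

relative to the free price with independent flips at rates $h_i$ and uniform initial positions.

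The chain has semigroup $P_tf=\phi^{-1}e^{-tH}(\phi f)$ and Dirichlet form

$$\mathcal E(f)=\langle f\phi,Hf\phi\rangle=\tfrac12\sum_{i,s}h_i\,\phi(s)\phi(s^i)\,[f(s)-f(s^i)]^2. \tag{9}$$

With $b=\sigma^2Q$ and $v_T=\int_0^TP_tb\,dt$, we have $E[R_T\mid\mathcal G_0]=v_T(s_0)$.

Expand functions in the orthogonal basis $s_I=\prod_{i\in I}s_i$, and write $f\succeq0$ if all coefficients are nonnegative. Multiplication by $s_j$ permutes this basis, and $F_i$ is diagonal with entries $\pm1$. Hence $A$ has nonnegative off-diagonal entries and is irreducible on each parity sector. In particular, $Q$ and $e^{-tH}$ preserve the relation $\succeq0$.

By the Perron–Frobenius theorem, the even vector $\phi$ has positive coefficients for all even $|I|$. Likewise, the odd eigenvector $\psi$ with $H\psi=\psi/\tau$ can be chosen with positive coefficients for all odd $|I|$. We shall also use

$$\sum_ss_I\,e^{\frac12\sum_i\xi_is_i}=2^M\prod_{i\in I}\sinh\frac{\xi_i}2\,\prod_{i\notin I}\cosh\frac{\xi_i}2. \tag{10}$$

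### A.2 Proof of Theorem 1

Equation (1) is an ordinary differential equation for $\xi-\beta X$. Its restoring term prevents blow-up forward in time. If $d>0$ is the difference of two solutions $\xi,\xi'$ and $h=1/\Delta$, then

$$\dot d=-4h\cosh\frac{\xi+\xi'}2\,\sinh\frac d2\le-4h\sinh\frac d2.$$

So $\ln\tanh(d/4)$ decreases at rate at least $2h$. Any two solutions on $(t_0,t]$ therefore satisfy

$$\tanh\big(|d(t)|/4\big)\le e^{-2h(t-t_0)}. \tag{11}$$

Letting $t_0\to-\infty$ gives existence and uniqueness of a solution on the whole line. It is stationary and $\mathcal F_t$-adapted.

Now condition on the price path over $[t_0,t]$ and on $s_{t_0}$. Apart from the final factor $\phi(s_t)$, the weight factorises over traders. Let $w_i^\pm(t)$ be the total weight of the trade sequences of trader $i$ that end at $\pm1$. Then

$$\dot w_i^\pm=h_i\,e^{\mp\beta_iX}\,w_i^\mp,$$

and both weights are positive for $t>t_0$. Including the factor $k(X_t,s)$, the conditional law of $s_t$ is (6) with $\xi_i$ replaced by $\tilde\xi_i=\beta_iX+\ln(w_i^+/w_i^-)$. Differentiating,

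$$\frac{d}{dt}\big(\tilde\xi_i-\beta_iX\big)=h_i\big(e^{-\tilde\xi_i}-e^{\tilde\xi_i}\big),$$

so $\tilde\xi_i$ solves (1). By (11), $\tilde\xi_i(t)\to\xi_i(t)$ as $t_0\to-\infty$, uniformly in $s_{t_0}$. Averaging over $s_{t_0}$ and using martingale convergence proves (6).

The forecast is the average of $v_T$ under (6). The function $\phi v_T=\sigma^2\int_0^Te^{-tH}Q\phi\,dt$ is odd, nonzero and $\succeq0$. The sign rule follows from (10).

By the innovation theorem [17], $dX=\hat b\,dt+\sigma\,d\hat W$ with $\hat W$ an $\mathcal F_t$-Brownian motion. A fraction $p_t$ in shares gives the growth rate

$$E\big[p(\hat b+\sigma^2/2)-p^2\sigma^2/2\big].$$

Its maximum is $\sigma^2/8+E\hat b^2/2\sigma^2$, attained at the stated fraction. Constant fractions give at most $\sigma^2/8$. Finally, $\hat b$ cannot vanish identically, because $\rho>0$ by Theorem 2, whose proof does not use this one.

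### A.3 Proof of Theorem 2

The function $b$ is odd and nonzero, and the chain is reversible. Hence

$$C(t)=E[b\,P_tb]=\sum_kc_ke^{-\gamma_kt},$$

where the $\gamma_k$ are the odd eigenvalues of $H$ and the $c_k\ge0$ are not all zero. This is (a). Put $u_k=\gamma_kT$. Integration gives

$$V(T)=\sigma^2T+2\sum_k\frac{c_k}{\gamma_k^2}\big(u_k-1+e^{-u_k}\big)\le DT,$$

$$\rho(T)V(T)=\sum_k\frac{c_k}{\gamma_k^2}\big(1-e^{-u_k}\big)^2=\|v_T\|^2.$$

The second line shows that $r^2_{\rm in}=\rho>0$. Regression on the previous return gives $r^2_{\rm TA}\ge\rho^2$, and $\mathcal F_0\subset\mathcal G_0$ gives $r^2_{\rm TA}\le r^2_{\rm in}$.

The inequality $\tanh(u/2)\le u/2$ is equivalent to $u(1-e^{-u})\le2(u-1+e^{-u})$. Using it term by term, with $u_k\ge T/\tau$, we get

$$\rho(T)\le\frac\tau T\Big(1-\frac{\sigma^2T}{V(T)}\Big)\le\frac\tau T\Big(1-\frac{\sigma^2}{D}\Big). \tag{12}$$

This proves (b).

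For (c), take $v=v_\infty$. The generator of the chain sends $v$ to $-b$, so $X_t+v(s_t)$ is a martingale. Its increments are stationary, ergodic and square integrable, with variance rate $\lim V(T)/T=D$. The invariance principle for such martingales [18] applies, and the bounded term $v$ vanishes under rescaling.

### A.4 Proof of Theorem 3

(a) Put $Q_i=Q-\beta_is_i/2$. From $F_is_i=-s_iF_i$ we obtain

$$[A,s_i]=2h_iF_is_i,\qquad [A,[A,s_i]]=4h_i^2s_i-2h_i\sigma^2\beta_iF_iQ_i.$$

Let $f\succeq0$. Comparing coefficients in the basis $s_I$ gives $\langle\phi,F_iQ_if\rangle\le\langle Q\phi,f\rangle$. Since $H\phi=0$, it follows that

$$\langle s_i\phi,H^2f\rangle\ge4h_i^2\langle s_i\phi,f\rangle-2h_i\sigma^2\beta_i\langle Q\phi,f\rangle.$$

Multiply by $\beta_i\Delta_i^2/8$ and sum over $i$:

$$(1-g)\langle Q\phi,f\rangle\le\sum_i\frac{\beta_i\Delta_i^2}{8}\,\langle s_i\phi,H^2f\rangle. \tag{13}$$

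First take $f=\psi$. All $\langle s_i\phi,\psi\rangle$ are positive, so (13) gives $1-g\le\Delta_*^2/4\tau^2$.

Next take $f=\int_0^\infty e^{-tH}Q\phi\,dt$. Polarising (9),

$$\langle s_i\phi,HQ\phi\rangle=h_i\beta_i\langle\phi,F_i\phi\rangle\le h_i\beta_i.$$

The right side of (13) is therefore at most $g/2\sigma^2$. Hence $D=\sigma^2+2\sigma^4\langle Q\phi,f\rangle\le\sigma^2/(1-g)$. Inserting both bounds into (12) proves (a).

(b) Let $j$ label the original traders. Use a product trial vector in which every copy of $j$ has $\langle s\rangle=\sin\vartheta_j$ and $\langle F\rangle=\cos\vartheta_j$, where $\vartheta_j=t\sigma\beta_j\Delta_j$. Then

$$\frac1n\Big(\Lambda-\sum_ih_i\Big)\ge\frac{\sigma^2}8\Big(\sum_j\beta_j\sin\vartheta_j\Big)^2-\sum_jh_j(1-\cos\vartheta_j)=2t^2g(g-1)+O(t^4).$$

Fix a small $t$ and call the middle expression $4\eta>0$. Since $F_i\le1$,

$$H\ge4n\eta-\sigma^2Q^2/2. \tag{14}$$

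We use an exponential weight in the manner of Agmon [19]. Define $q>0$ by $\sigma^2q^2=4\eta$, and set

$$\chi=\exp\big[\delta\sqrt n\,(q\sqrt n-|Q|)_+\big].$$

A trade of type $j$ changes $\ln\chi$ by at most $\delta\beta_j$. By (9) and the Cauchy–Schwarz inequality, for a small fixed $\delta$,

$$\mathcal E(\chi)\le n\sum_jh_j(\cosh\delta\beta_j-1)\,E\chi^2\le n\eta\,E\chi^2.$$

With (14) this gives $E[\chi^2(3n\eta-\sigma^2Q^2/2)]\le0$. Where $|Q|\le q\sqrt n$, the factor in parentheses is at least $n\eta$. Elsewhere it is at least $-Cn$, and $\chi=1$. Hence $E[\chi^2;|Q|\le q\sqrt n]\le C$, and so

$$P\big(|Q|\le q\sqrt n/2\big)\le Ce^{-\delta qn}. \tag{15}$$

Let $f=\operatorname{sign}Q$. For large $n$, a trade changes $f$ only if the configurations before and after it both lie in the event (15). Thus $\mathcal E(f)\le Cne^{-\delta qn}$. The spectral theorem gives $\|f-P_tf\|^2\le t\,\mathcal E(f)$, and therefore

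$$\|v_T\|\ge E[fv_T]\ge T\Big(E|b|-\|b\|\sqrt{T\mathcal E(f)}\Big).$$

Here $E|b|\ge c\sqrt n$ by (15), and $\|b\|\le C\sqrt n$. So $\|v_T\|^2\ge cnT^2$ for $T\le\Delta_*e^{\delta qn/2}$ and large $n$. Since $V(T)\le\sigma^2T+CnT^2$, the claim follows from $\rho=\|v_T\|^2/V$.

### A.5 Proof of Theorem 4

**Reduction to one dimension.** Take $\Delta=1$ and put

$$\epsilon=\sigma^2\beta^2=4g/M,\qquad \lambda=g+\epsilon/4,\qquad m=\tfrac12\sum_is_i.$$

Direct calculation gives

$$Ae^{\xi m}=\Big(\frac\epsilon2\partial_\xi^2-2\sinh\xi\,\partial_\xi+M\cosh\xi\Big)e^{\xi m}.$$

Define

$$\Psi_0\propto e^{-2\cosh\xi/\epsilon}\langle\phi,e^{\xi m}\rangle,\qquad \Psi_1\propto e^{-2\cosh\xi/\epsilon}\langle\psi,e^{\xi m}\rangle,$$

normalised in $L^2(\mathbb R)$. Conjugating by the exponential factor shows that these are eigenfunctions of

$$\mathcal H=-\frac\epsilon2\partial_\xi^2+\frac2\epsilon(\cosh\xi-\lambda)^2,$$

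with eigenvalues differing by $1/\tau$. The first is positive. The second is odd, and positive for $\xi>0$ by (10). So they are the two lowest eigenfunctions. Denote the full system by $\Psi_k$, with eigenvalues $e_k$, and put $\omega_k=e_k-e_0$. Then $\omega_1=1/\tau$.

Formula (6) gives

$$\beta\hat b=\epsilon\,\Psi_0'/\Psi_0+2\sinh\xi. \tag{16}$$

Hence $d\xi=\epsilon(\Psi_0'/\Psi_0)\,dt+\sqrt\epsilon\,d\hat W$. So the indicator is the reversible diffusion with stationary density $\Psi_0^2$ and relaxation rates $\omega_k$.

By (1), $\beta R_T=(\xi_T-\xi_0)+2\int_0^T\sinh\xi\,dt$. The first term is odd under time reversal and the second is even, so they are uncorrelated. With $x_k=\int\xi\Psi_0\Psi_k$ and $z_k=\int\sinh\xi\,\Psi_0\Psi_k$,

$$\beta^2V(T)=\sum_{k\ge1}\Big[2x_k^2\big(1-e^{-\omega_kT}\big)+8z_k^2\,\frac{\omega_kT-1+e^{-\omega_kT}}{\omega_k^2}\Big]. \tag{17}$$

**A convergence fact.** Let $-\frac12\partial_y^2+U_\epsilon$ act on intervals exhausting the line, with Dirichlet or Neumann conditions. Suppose that $U_\epsilon\ge\max(0,cy^2-C)$ and that $U_\epsilon\to U$ locally uniformly. Then each eigenvalue converges to the corresponding one for $U$. The normalised eigenfunctions $\Psi$ converge, up to sign, in $L^2$ and locally in $C^1$.

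Indeed, compactly supported trial functions give the upper bound in the min–max principle. Bounded energy gives compactness, and lower semicontinuity gives the lower bound. The differential equation then gives local $C^1$ convergence.

The kinetic and potential energies are each lower semicontinuous and their sum converges. So $\Psi'$ and $U_\epsilon^{1/2}\Psi$ also converge in $L^2$. By dominated convergence, so does $f_\epsilon\Psi$ whenever $f_\epsilon$ converges pointwise and $f_\epsilon^2\le C(1+U_\epsilon)$.

**Case $g<1$.** Set $\xi=\sqrt\epsilon\,y$ and subtract the minimum of the potential. Then

$$U_\epsilon=\frac2\epsilon\big[(\cosh\xi-1)^2+2(1-\lambda)(\cosh\xi-1)\big]\ge\frac{2(1-\lambda)}\epsilon\sinh^2\xi,$$

and $U_\epsilon\to2\kappa^2y^2$. The limiting ground state is proportional to $e^{-\kappa y^2}$, and $\omega_1\to2\kappa$. Both $x_1^2/\epsilon$ and $z_1^2/\epsilon$ tend to $1/4\kappa$, and the sums over $k\ge2$ are $o(\epsilon)$. By (17),

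$$V(u\tau)\to\frac{\sigma^2}{2\kappa^3}\big[u-g(1-e^{-u})\big],$$

and (2) gives $\rho_g$.

In the variable $y$, (16) reads $\hat b/\sigma=\partial_y\ln\Psi_0+2\sinh\xi/\sqrt\epsilon$. Hence $\|\hat b/\sigma-2(1-\kappa)y\|\to0$. Since $Ey^2\to1/4\kappa$, the limit of $G$ follows.

Finally, $\zeta=\beta(X-\bar X)$ satisfies $d\zeta=\beta\,dX-2\zeta\,dt$, so

$$\xi_t-\zeta_t=-2\int_0^\infty e^{-2r}(\sinh\xi-\xi)_{t-r}\,dr.$$

Thus $\|\xi-\zeta\|\le\|\sinh\xi-\xi\|=o(\sqrt\epsilon)$. We may therefore replace $y$ by $(X-\bar X)/\sigma$, which completes (a).

**Case $g=1$.** Set $\delta=\epsilon^{1/3}$, $\xi=\delta y$ and $p=(\cosh\xi-1)/\delta^2\ge y^2/2$. The operator $\mathcal H/\delta$ has potential $U_\epsilon=2(p-\delta/4)^2\to y^4/2$. Also $\delta^{-2}\sinh^2\xi=\delta^2p^2+2p\le C(1+U_\epsilon)$.

Hence $\omega_k/\delta\to\bar\omega_k$, the excitation energies of the quartic oscillator, with $\bar\omega_1=\omega$. This gives the formula for $\tau$. The sequence $(z_k/\delta)$ converges in $\ell^2$ to the matrix elements $\bar z_k$ of $y$, and $\sum_k x_k^2=O(\delta^2)$. By (17),

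$$\beta^2V(u\tau)\to8\sum_k\bar z_k^2\,\frac{\bar\omega_ku/\omega-1+e^{-\bar\omega_ku/\omega}}{\bar\omega_k^2}.$$

This limit is strictly convex in $u$ and asymptotic to $cu^2$ as $u\to0$. Now (2) gives (b).

**Case $g>1$.** Define $a_\epsilon>0$ by $\cosh a_\epsilon=\lambda$, so that $a_\epsilon\to a$. On $\xi>0$, the functions $\Psi_0$ and $\Psi_1$ are the Neumann and Dirichlet ground states. Set $\xi=a_\epsilon+\sqrt\epsilon\,y$. Convexity of $\cosh$ gives $U_\epsilon\ge cy^2$, and $U_\epsilon\to2y^2\sinh^2a$. Both problems have the same limit. Therefore $e_0$ and $e_1$ are bounded, and

$$\Psi_1-\Psi_0\operatorname{sign}\xi\to0\quad\text{in }L^2. \tag{18}$$

Put $N_k=(\Psi_k^2+\epsilon^2\Psi_k'^2)^{1/2}$ for $k=0,1$. Local $C^1$ convergence gives $\epsilon\ln N_k(a_\epsilon)\to0$. The eigenvalue equation is

$$\epsilon^2\Psi_k''=\big[4(\cosh\xi-\lambda)^2-2\epsilon e_k\big]\Psi_k.$$

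Fix $0<a'<a$. On $[a',a_\epsilon]$ this equation gives $|(\ln N_k)'|\le C/\epsilon$, with $C$ independent of $a'$. On $[0,a']$ the bracket is smooth and bounded away from zero, so the Liouville–Green approximation [20] applies uniformly. It supplies a growing and a decaying solution, each with relative error $O(\epsilon)$. Either boundary condition at 0 contains them with comparable coefficients. Hence

$$\epsilon\ln\frac{N_k(a')}{N_k(0)}\to\int_0^{a'}2(g-\cosh\xi)\,d\xi.$$

Letting $a'\uparrow a$ gives $\epsilon\ln N_k(0)\to-2(ga-\sinh a)$.

The Wronskian identity on the half-line reads

$$\frac1\tau\int_0^\infty\Psi_0\Psi_1\,d\xi=\frac\epsilon2\Psi_0(0)\Psi_1'(0)=\frac12N_0(0)N_1(0).$$

The integral tends to $1/2$ by (18). So $\epsilon\ln\tau\to4(ga-\sinh a)$, which is the stated exponent because $\epsilon=4g/M$.

Since $e_0$ is bounded, $E(\cosh\xi-\lambda)^2=O(\epsilon)$. Thus $|\sinh\xi|\to\sinh a$ in mean square. With (18), this gives $z_1\to\sinh a$ and $\sum_{k\ge2}z_k^2\to0$. As $\tau\to\infty$ and $\sum_kx_k^2$ is bounded, (17) yields

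$$\beta^2V(u\tau)/\tau^2\to8\sinh^2a\,(u-1+e^{-u}).$$

Then (2) gives $\rho_1$.

### A.6 Proof of Theorem 5

(a) We use Newman's consequence of the Lee–Yang theorem [21]. In a finite Ising model with ferromagnetic pair interactions and no field, any sum $Y=\sum_ja_js_j$ with $a_j\ge0$ satisfies

$$Ee^{zY}\le e^{z^2EY^2/2},\qquad EY^4\le3(EY^2)^2.$$

For $Y=\sigma^2\int_0^TQ\,dt$, the Feynman–Kac formula and the Perron–Frobenius theorem give

$$Ee^{zY}=\lim_{L\to\infty}\frac{\langle1,e^{LA}e^{T(A+z\sigma^2Q)}e^{LA}1\rangle}{\langle1,e^{(2L+T)A}1\rangle}.$$

Apply the Trotter formula with step $\delta$. The factor $e^{\delta\sigma^2Q^2/2}$ is a ferromagnetic pair interaction within a time slice. The factor $e^{\delta h_iF_i}$ has entries proportional to $e^{Ks_is_i'}$, with $e^{2K}=\coth\delta h_i>1$. So it is a ferromagnetic bond between slices.

Thus $Y$ is a limit in law of uniformly bounded sums of Newman's type, and it inherits both inequalities. Adding the independent Gaussian variable $\sigma W_T$ preserves them.

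(b) The normalised market is again given by the density (8), now relative to the free Lévy process. Averaging over the price produces the factor $\exp\int\Upsilon(Q)\,dt$. So the positions form the ground-state chain of the new matrix $A$. Given that chain, $X$ has independent increments with drift $b=\Upsilon'(Q)$ and variance rate $\Upsilon''(Q)$. This is all that A.3 uses.

The proof of (6) is pathwise in $X$ and is unchanged. The Taylor series of $\Upsilon$ converges on $|\theta|<\ell$. It has only even powers, with positive coefficients from the second order on. So the positivity properties of A.1 persist, and with them the sign rule.

Given $s_0$, the density of the market relative to the free law on $[0,T]$ has mean 1 and tends to 1 in probability as $T\to0$. It therefore tends to 1 in $L^1$. Under the free law, $T^{-1/\alpha}R_T$ has jump measure proportional to $|z|^{-1-\alpha}e^{-\ell T^{1/\alpha}|z|}dz$, and so converges to a symmetric stable law. The same limit then holds in the market.

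## References

[1] A. Ilinskaia, K. Ilinski, *How to reconcile Market Efficiency and Technical Analysis*, arXiv:cond-mat/9902044.

[2] K. Ilinski, *Physics of Finance*, arXiv:hep-th/9710148; *Physics of Finance: Gauge Modelling in Non-equilibrium Pricing*, Wiley, 2001.

[3] K. Ilinski, A. Stepanenko, *Electrodynamical model of quasi-efficient financial market*, arXiv:cond-mat/9806138.

[4] A. Sokolov, T. Kieu, A. Melatos, *A note on the theory of fast money flow dynamics*, Eur. Phys. J. B (2010), arXiv:1006.2862.

[5] G. Paolinelli, G. Arioli, *A path integral based model for stocks and order dynamics*, arXiv:1803.07904; *A model for stocks dynamics based on a non-Gaussian path integral*, arXiv:1809.01342.

[6] M. Lorig, Z. Zhou, B. Zou, *A mathematical analysis of technical analysis*, arXiv:1710.09476.

[7] X. Chen, R. Lee, *EMA-type trading strategies maximize utility under partial information*, Front. Math. Finance 2 (2023).

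[8] D. J. Eccles, R. Lee, *Portfolio optimization with interacting fast and slow latent drift factors*, arXiv:2607.01705.

[9] C. M. Newman, L. S. Schulman, J. Math. Phys. 18 (1977) 23.

[10] R. Botet, R. Jullien, Phys. Rev. B 28 (1983) 3955.

[11] V. V. Ulyanov, O. B. Zaslavskii, Phys. Rep. 216 (1992) 179; P. Ribeiro, J. Vidal, R. Mosseri, arXiv:0805.4078.

[12] D. Ioffe, A. Levit, *Ground states for mean field models with a transverse component*, arXiv:1210.2766.

[13] C. Manai, S. Warzel, *Correlation inequalities for transversal field models with application to quantum glasses*, arXiv:2608.23177.

[14] W. M. Wonham, SIAM J. Control 2 (1964) 347.

[15] V. E. Beneš, Stochastics 5 (1981) 65.

[16] R. N. Mantegna, H. E. Stanley, Nature 376 (1995) 46; I. Koponen, Phys. Rev. E 52 (1995) 1197.

[17] R. S. Liptser, A. N. Shiryaev, *Statistics of Random Processes I*, Springer, 1977.

[18] P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.

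[19] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[20] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974, Chapter 6.

[21] C. M. Newman, *Inequalities for Ising models and field theories which obey the Lee–Yang theorem*, Commun. Math. Phys. 41 (1975) 1.
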